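\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thr}{Theorem}[section]
\newtheorem{coro}[thr]{Corollary}
\newtheorem{lem}[thr]{Lemma}
\newcommand{\pf}{\noindent \textbf{Proof:~~}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\seq}{\N^{<\omega}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\up}{\upharpoonright}
\newcommand{\su}{\subseteq}
\newcommand{\cantor}{2^{\N}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Borel selectors for analytic Fr\'{e}chet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An ideal $I$ on $\N$ is Fr\'{e}chet if every set outside $I$ contains an infinite member of the orthogonal $I^\perp$. We prove that, when $I$ is analytic, this member can always be found hyperarithmetically. In particular, every Borel Fr\'{e}chet ideal is uniformly Fr\'{e}chet: the choice can be made by a Borel function. This extends Debs' theorem on Borel extraction of sequences converging to a given limit from Rosenthal compacta to all analytic Fr\'{e}chet ideals. We deduce that the Borel Fr\'{e}chet ideals are exactly the analytic ideals which are orthogonals of $F_\sigma$ ideals, that the Fr\'{e}chet property is co-analytic in Borel families of ideals, and that convergent sequences can be chosen in a Borel way in every countable Hausdorff sequential space with Borel topology. We also construct an $F_\sigma$ selective ideal which is not represented in any Rosenthal compactum.
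\end{abstract}

Mathematics Subject Classification: Primary 03E15; Secondary 03E05, 54D55.

\section{Introduction}

The {\em orthogonal} of a family $\cA$ of subsets of $\N$ is the ideal
\[
\cA^{\perp}=\{B\su \N : A\cap B \text{ is finite for every } A\in\cA\},
\]
and an ideal $I$ is {\em Fr\'{e}chet} when $I=I^{\perp\perp}$. The example to keep in mind comes from a sequence $(y_n)_n$ and a point $y$ in a topological space:
\begin{equation}\label{cluster}
I=\{A\su\N:\; y \text{ is not a cluster point of } (y_n)_{n\in A}\}.
\end{equation}
Here $I^\perp$ consists of the subsequences converging to $y$. The Fr\'{e}chet property says that each subsequence clustering at $y$ has a further subsequence converging to $y$. This paper is about whether that further subsequence can be chosen definably, when $I$ is a Borel or analytic subset of $\cantor$.

The difficulty is that $I^\perp$ is seldom Borel. Guevara and Uzc\'{a}tegui \cite{GU} constructed and classified a family of $\aleph_1$ Fr\'{e}chet ideals for which both $I$ and $I^\perp$ are Borel. On the other hand, by work of Krawczyk \cite{Kr} and Todor\v{c}evi\'{c} \cite{To10}, the orthogonal of an analytic selective ideal is complete co-analytic unless the ideal is countably generated (see also \cite{DK}). For Rosenthal compacta there is a substitute for Borelness of the convergence relation, recalled in \cite{GU}. These spaces are Fr\'{e}chet by the theorem of Bourgain, Fremlin and Talagrand \cite{BFT}, and Debs \cite{De87,De09} proved that convergent subsequences, including those with a prescribed limit, can be extracted effectively and in a Borel way. His work underlies the codings of Dodos \cite{Do} and is used in the classification of separable Rosenthal compacta in \cite{ADK}.

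In the language of ideals, $I$ is {\em uniformly Fr\'{e}chet} if there is a Borel map $F:\cantor\to\cantor$ such that $F(A)$ is an infinite subset of $A$ belonging to $I^\perp$ whenever $A\notin I$. Uniform versions of combinatorial properties, and the question of which Borel ideals have them, are discussed by Greb\'{\i}k and Uzc\'{a}tegui \cite{GrU} and in the last section of the survey \cite{U}; see \cite{HZZ} for recent work on other such properties. As far as we know, it was open whether even the Borel selective ideals are uniformly Fr\'{e}chet. Our main result says that the Fr\'{e}chet property alone is enough.

\medskip\noindent{\bf Theorem I.} {\em Let $I$ be a Fr\'{e}chet ideal on $\N$.
\begin{itemize}
\item[(i)] If $I$ is $\Sigma^1_1(p)$, then every $A\notin I$ has an infinite $\Delta^1_1(p,A)$ subset which belongs to $I^\perp$.
\item[(ii)] If $I$ is Borel, then $I$ is uniformly Fr\'{e}chet.
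\end{itemize}}

The choice is also Borel in parameters (Theorem \ref{param}). Together with \cite{BFT}, this gives a new proof of Debs' extraction theorem for Rosenthal compacta. Theorem I fails for co-analytic Fr\'{e}chet ideals, and in (i) the Fr\'{e}chet property cannot be replaced by the mere existence of an infinite subset of $A$ in $I^\perp$ (see \S\ref{examples}).

From Theorem I we obtain a representation of all Borel Fr\'{e}chet ideals. It shows that, however complicated $I^\perp$ is, an $F_\sigma$ part of it already determines $I$.

\medskip\noindent{\bf Theorem II.} {\em For an analytic ideal $I$, the following are equivalent.
\begin{itemize}
\item[(i)] $I$ is Borel and Fr\'{e}chet.
\item[(ii)] $I=\cK^\perp$ for a compact hereditary family $\cK\su\cantor$.
\item[(iii)] $I=J^\perp$ for an $F_\sigma$ ideal $J$.
\end{itemize}}

We also show that an analytic Fr\'{e}chet ideal can be separated from any disjoint analytic set by a Borel Fr\'{e}chet ideal. Another consequence is that the Fr\'{e}chet property, which is $\Pi^1_3$ by its definition, is co-analytic in any Borel family of ideals. In contrast, tallness is $\Pi^1_2$-complete already for $F_\sigma$ ideals \cite{GH}.

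The results extend from Fr\'{e}chet points to sequential spaces of any sequential order, such as those studied in \cite{GU,TU}.

\medskip\noindent{\bf Theorem III.} {\em Let $X$ be a countable Hausdorff sequential space whose topology is Borel. The set of pairs $(x,A)$ such that some infinite subset of $A$ converges to $x$ is Borel, and such a subset can be chosen by a Borel function of $(x,A)$.}

\medskip

When \eqref{cluster} is computed in a Rosenthal compactum, the resulting ideal is analytic and selective \cite[Chapter 7]{To10}. One might hope that every analytic selective ideal arises in this way, so that the selective case of Theorem I would follow from Debs' work. This is false.

\medskip\noindent{\bf Theorem IV.} {\em There is an $F_\sigma$ selective ideal such that every compact Hausdorff space in which it has the form \eqref{cluster} contains a copy of $\beta\N$.}

\medskip

The proof of Theorem I uses a transfinite derivative on a tree projecting to $I$. It is a variant of the derivative used by Todor\v{c}evi\'{c} for analytic gaps and selective ideals \cite{To96,To10}. The choices made along the derivative are guided by an auxiliary Borel ideal. If $I$ is selective, any proper Borel ideal containing $I$ is a good guide, but in general a guide may lead to a dead end. Our main step is to construct countably many guides, and a tree of derivatives started inside one another, which cannot all fail. Two classical ideas enter here. Lemma \ref{safe} adapts a diagonal argument behind the theorem of Christensen and Saint Raymond on analytic hyperspaces of compact sets (see \cite{Ch}), and the use of recursions along ill-founded orders goes back to Harrison \cite{Ha}.

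We leave two questions open. Which analytic selective ideals are represented in Rosenthal compacta? Is there a version of Theorem I for the analytic subsequential filters of \cite{GFU}, when the ambient sequential space is not assumed to be definable?

\section{Preliminaries and notation}

We write $t\preceq t'$ when the sequence $t'$ extends $t$, $|t|$ for the length of $t$, and $t^\frown k$ for the extension of $t$ by the term $k$. The set of branches of a tree $T$ is $[T]$. Subsets of a countable set are identified with their characteristic functions.

A family of sets is {\em hereditary} if it is closed under subsets. An {\em ideal} on $\N$ is a hereditary family which is closed under finite unions and includes the family $\FIN$ of finite sets. It is {\em proper} if it does not contain $\N$. An ideal $I$ is Fr\'{e}chet iff every $A\notin I$ has an infinite subset in $I^\perp$. Every orthogonal is a Fr\'{e}chet ideal, and the orthogonal of an analytic family is co-analytic. An ideal $I$ is {\em tall} if $I^\perp=\FIN$.

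A set $D$ is a {\em pseudo-intersection} of $(A_n)_n$ if each $D\setminus A_n$ is finite. It is a {\em diagonalization} of $(A_n)_n$ if $D\setminus\{0,\dots,n\}\su A_n$ for every $n\in D$. An ideal $I$ is {\em selective} if every decreasing sequence of sets outside $I$ has a diagonalization outside $I$. Analytic selective ideals are Fr\'{e}chet \cite{Ma}. Any infinite pseudo-intersection $D$ of a decreasing sequence $(A_n)_n$ contains an infinite diagonalization $\{d_i:i\in\N\}$, given by
\begin{equation}\label{thin}
d_0=\min D,\qquad d_{i+1}=\min\{d\in D\cap A_{d_i}:\; d>d_i\}.
\end{equation}

We follow \cite{Ke,Mo} for descriptive set theory. We use the fact that the only element of a $\Sigma^1_1$ singleton is $\Delta^1_1$, and the three standard results below. All of them relativize to any parameter. The first is a form of the boundedness theorem \cite[4A]{Mo}.

\begin{thr}\label{bound}
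If a $\Sigma^1_1$ set of linear orders of $\N$ contains only well orders, then some recursive well order of $\N$ does not belong to it.
\end{thr}

The next one is the second reflection theorem (see \cite[\S1]{HMS}, and \cite[35.16]{Ke} for the boldface form).

\begin{thr}\label{reflect}
Let $\mathcal X=\N\times\cantor$ and let $\Phi(Y,W)$ be a property of pairs of subsets of $\mathcal X$. Suppose that
\begin{itemize}
\item[(i)] $\Phi$ is preserved when $Y$ and $W$ are replaced by subsets;
\item[(ii)] if $W_0\su W_1\su\cdots$ and $\Phi(Y,W_n)$ for all $n$, then $\Phi(Y,\bigcup_nW_n)$;
\item[(iii)] $\Phi$ is $\Pi^1_1$ on $\Sigma^1_1$, that is, $\{(y,w):\Phi(Y_y,W_w)\}$ is $\Pi^1_1$ for all $\Sigma^1_1$ sets $Y,W\su\N^\omega\times\mathcal X$.
\end{itemize}
If $Y$ is $\Sigma^1_1$ and $\Phi(Y,\mathcal X\setminus Y)$, then there is a $\Delta^1_1$ set $Y'\supseteq Y$ with $\Phi(Y',\mathcal X\setminus Y')$.
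\end{thr}

The last one combines \cite[4D.3 and 4D.6]{Mo} with Lusin's separation theorem.

\begin{thr}\label{select}
Let $R\su\cantor\times\cantor$ be $\Pi^1_1$. Then $D=\{z:(\exists B\in\Delta^1_1(z))\,(z,B)\in R\}$ is $\Pi^1_1$. For every analytic $Z\su D$ there is a Borel map $F:\cantor\to\cantor$ such that $(z,F(z))\in R$ for all $z\in Z$.
\end{thr}

\section{Effective members of the orthogonal}

This section is devoted to part (i) of Theorem I.

\begin{thr}\label{main}
Let $I$ be a $\Sigma^1_1(p)$ Fr\'{e}chet ideal and $A\notin I$. Then $A$ has an infinite $\Delta^1_1(p,A)$ subset which belongs to $I^\perp$.
\end{thr}

The ideal $\{a\su\N: a\cap A\in I\}$ is proper, Fr\'{e}chet and $\Sigma^1_1(p,A)$. The members of its orthogonal belong to $I^\perp$ and are contained in $A$ up to a finite set. So it suffices to treat the case $A=\N$. Since the argument relativizes, we also omit $p$. Thus, for the rest of the section, {\em $I$ is a proper $\Sigma^1_1$ Fr\'{e}chet ideal}, and we look for an infinite $\Delta^1_1$ member of $I^\perp$.

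Fix a recursive tree $T$ on $2\times\N$ which projects to $I$. For a node or a branch $u=(\sigma,w)$ of $T$, put $e(u)=\{i:\sigma(i)=1\}$. Then $I=\{e(b):b\in[T]\}$. For $t\in\seq$ let
\[
I_t=\{a\su\N:\; a\su e(\sigma,w)\text{ for some }(\sigma,w)\in[T]\text{ with }t\preceq w\}.
\]
The relation $a\in I_t$ is $\Sigma^1_1$. Each $I_t$ is hereditary, $I_\emptyset=I$ and $I_t=\bigcup_kI_{t^\frown k}$.

\begin{lem}\label{limit}
If $w\in\N^\omega$, $s_0\su s_1\su\cdots$ and $s_n\in I_{w\up n}$ for all $n$, then $\bigcup_ns_n\in I$.
\end{lem}

\pf Let $(\sigma_n,w_n)\in[T]$ witness that $s_n\in I_{w\up n}$. Then $w_n\to w$, and a subsequence of $(\sigma_n)_n$ converges to some $\sigma$. We have $(\sigma,w)\in[T]$ and $\bigcup_ns_n\su e(\sigma,w)$. \fin

\subsection{Null sequences}

A decreasing sequence $(B_k)_k$ of infinite sets is {\em null} if none of its infinite pseudo-intersections belongs to $I^\perp$. For $s\in\FIN$, $t\in\seq$ and $A\su\N$, we call the triple $(s,t,A)$ {\em safe} if
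\[
s\cup a\in I_t\quad\text{for every $a\in I$ with $a\su A$.}
\]
We will not need any bound on the complexity of these two notions.

\begin{lem}\label{safe}
\begin{itemize}
\item[(i)] $(\emptyset,\emptyset,\N)$ is safe.
\item[(ii)] If $(s,t,A)$ is safe, then $s\in I_t$ and $(s\cup\{m\},t,A)$ is safe for every $m\in A$.
\item[(iii)] If $(s,t,A)$ is safe and $(B_k)_k$ is a null sequence of subsets of $A$, then $(s,t^\frown k,B_k)$ is safe for some $k$.
\end{itemize}
\end{lem}

\pf Parts (i) and (ii) are immediate. Suppose (iii) fails. For each $k$ choose $a_k\in I$ with $a_k\su B_k$ and $s\cup a_k\notin I_{t^\frown k}$. Put $a=\bigcup_ka_k$.

We claim that $a\in I$. Otherwise, as $I$ is Fr\'{e}chet, there is an infinite $D\su a$ in $I^\perp$. For each $k$, the set $D\setminus B_k$ is contained in $D\cap\bigcup_{i<k}a_i$ and hence is finite. This is impossible because $(B_k)_k$ is null.

Since $a\su A$, we get $s\cup a\in I_t$, and so $s\cup a\in I_{t^\frown k}$ for some $k$. Then $s\cup a_k\in I_{t^\frown k}$, a contradiction. \fin

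\subsection{A countable family of Borel ideals}

We now construct the ideals which will guide the derivative. They are indexed by the countable set $\Omega=\N\times\FIN\times\seq$, which we identify recursively with $\N$ when needed.

\begin{lem}\label{guides}
There are a well order $\lhd$ of $\N$, an integer $l_*$ and ideals $L_j$ $(j\in\Omega)$ such that the relation $A\in L_j$ is $\Delta^1_1$ in $(j,A)$ and the following hold.
\begin{itemize}
\item[(a)] $\N\notin L_{l_*,\emptyset,\emptyset}$.
\item[(b)] If $A\notin L_{l,s,t}$ and $s\in I_{t^\frown k}$, then $A\notin L_{l',\,s\cup\{m\},\,t^\frown k}$ for some $l'\lhd l$ and some $m\in A$.
\end{itemize}
\end{lem}

\pf We first find $\Sigma^1_1$ ideals with these properties. For $\cC\su\Omega\times\cantor$, let $L^\cC_{l,s,t}$ be the ideal generated by $\FIN$ and the sets $A$ such that $(l,s,t^\frown k,A)\in\cC$ for some $k$. Given any linear order $\lhd$ of $\N$, call $\cC$ a {\em $\lhd$-scheme} if every $(l,s,t,A)\in\cC$ satisfies
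\begin{equation}\label{scheme}
s\in I_t\quad\text{and}\quad(\forall l'\lhd l)(\forall m\in A)\;\; A\in L^\cC_{l',\,s\cup\{m\},\,t}.
\end{equation}
This condition is preserved when $\cC$ is enlarged. Therefore the union $\cC(\lhd)$ of all $\lhd$-schemes is a $\lhd$-scheme, and it contains every quadruple which satisfies \eqref{scheme} for $\cC=\cC(\lhd)$. Write $L^\lhd_j$ for $L^{\cC(\lhd)}_j$.

These ideals satisfy (b). Indeed, if $A\notin L^\lhd_{l,s,t}$, then $(l,s,t^\frown k,A)\notin\cC(\lhd)$, so \eqref{scheme} fails for this quadruple. When $s\in I_{t^\frown k}$, the failure provides the required $l'$ and $m$.

For a given quadruple, \eqref{scheme} is witnessed by countably many members of $\cC$. Closing under witnesses, we see that each member of $\cC(\lhd)$ belongs to a countable $\lhd$-scheme. It is a $\Sigma^1_1$ condition on $\lhd$ and a sequence of quadruples that the sequence enumerates a $\lhd$-scheme. Hence the relation $A\in L^\lhd_j$ is $\Sigma^1_1$ in $(\lhd,j,A)$.

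We claim that if $l_0\rhd l_1\rhd\cdots$ is an infinite descending sequence, then $\N\notin L^\lhd_{l_0,\emptyset,\emptyset}$. Suppose otherwise. As $I$ is proper and Fr\'{e}chet, there is an infinite $B\in I^\perp$. We construct increasing sequences of finite sets $s_n\su B$ and of nodes $t_n\in\seq$, together with sets $A_n$, such that
\[
|s_n|=|t_n|=n,\qquad A_n\in L^\lhd_{l_n,s_n,t_n},\qquad A_n\cap B\text{ is infinite}.
\]
Start with $s_0=\emptyset$, $t_0=\emptyset$ and $A_0=\N$. At step $n$, some generator of $L^\lhd_{l_n,s_n,t_n}$ has infinite intersection with $B$. So there are $k$ and $A_{n+1}$ with $(l_n,s_n,t_n{}^\frown k,A_{n+1})\in\cC(\lhd)$ and $A_{n+1}\cap B$ infinite. Pick $m\in(A_{n+1}\cap B)\setminus s_n$, and put $s_{n+1}=s_n\cup\{m\}$ and $t_{n+1}=t_n{}^\frown k$. By \eqref{scheme}, $A_{n+1}\in L^\lhd_{l_{n+1},s_{n+1},t_{n+1}}$ and $s_n\in I_{t_{n+1}}\su I_{t_n}$. This completes the construction. By Lemma \ref{limit}, $\bigcup_ns_n$ is an infinite subset of $B$ which belongs to $I$. This contradiction proves the claim.

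Thus the $\Sigma^1_1$ set of linear orders $\lhd$ such that $\N\in L^\lhd_{l,\emptyset,\emptyset}$ for all $l$ contains only well orders. By Theorem \ref{bound}, there are a recursive well order $\lhd$ and an integer $l_*$ for which the ideals $L^\lhd_j$ satisfy (a) as well as (b). Fix them.

It remains to make the ideals $\Delta^1_1$. For $Y,W\su\mathcal X=\Omega\times\cantor$, let $\Phi(Y,W)$ be the conjunction of the following statements.
\begin{itemize}
\item[(1)] $(l_*,\emptyset,\emptyset,\N)\notin Y$.
\item[(2)] If $(j,A)\in W$, then $A$ is infinite and there are no $(j,A_1),(j,A_2)\in Y$ with $A\su A_1\cup A_2$.
\item[(3)] If $(l,s,t,A)\in W$ and $s\in I_{t^\frown k}$, then $(l',s\cup\{m\},t^\frown k,A)\notin Y$ for some $l'\lhd l$ and $m\in A$.
\end{itemize}
The sets $Y$, $W$ and $I_{t^\frown k}$ occur only negatively, all quantifiers over subsets of $\N$ are universal, and the elements of $W$ are tested one at a time. So $\Phi$ satisfies the hypotheses of Theorem \ref{reflect}. Moreover, $\Phi(Y,\mathcal X\setminus Y)$ says precisely that the sections $Y_j$ are ideals satisfying (a) and (b). Apply Theorem \ref{reflect} to $Y=\{(j,A):A\in L^\lhd_j\}$, and let the $L_j$ be the sections of the resulting set $Y'$. \fin

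\subsection{A derivative along a linear order}

Let $L$ be an ideal, $A\notin L$, and $\sqsubset$ a linear order of $\N$, not necessarily well founded. Order $\N\times T$ lexicographically, using $\sqsubset$ on the first coordinate and a fixed recursive enumeration of $T$ on the second. For $R\su\N\times T$, $l\in\N$ and $u\in T$ put
\[
\begin{array}{rcl}
S_l&=&\{v\in T:\text{ there is no $(l',u')\in R$ with $l'\sqsubset l$ and $u'\preceq v$}\},\\[3pt]
C_{(l,u)}&=&\bigcup\{e(v):\; v\in S_l\text{ and } u\preceq v\}.
\end{array}
\]
One should read $(l,u)\in R$ as ``the node $u$ is removed at stage $l$''. We say that $R$ is a {\em run for $(L,A)$ along $\sqsubset$} if, for every $r\in\N\times T$,
\begin{equation}\label{run}
r\notin R\;\Leftrightarrow\; A\setminus\Big(C_r\cup\bigcup_{q\in Q}C_q\Big)\in L\;\text{ for some finite set $Q\su R$ of predecessors of $r$.}
\end{equation}
The run {\em succeeds} if the root is removed, that is, if $(l,\emptyset)\in R$ for some $l$. Otherwise it {\em fails}.

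Let $D_r=\N\setminus C_r$ for $r\in R$, and $D_r=C_r$ for $r\notin R$. Fix, independently of $\sqsubset$, a recursive enumeration $(r_i)_i$ of $\N\times T$. The {\em output} of the run is the decreasing sequence
\[
B_k=\Big(A\cap\bigcap_{i<k}D_{r_i}\Big)\setminus\{0,\dots,k-1\}\qquad(k\in\N).
\]

If $\sqsubset$ is a well order, there is exactly one run for $(L,A)$ along $\sqsubset$. Indeed, the lexicographic order is then a well order, and the right hand side of \eqref{run} depends only on the part of $R$ preceding $r$.

\begin{lem}\label{runs}
Let $R$ be a run for $(L,A)$ along $\sqsubset$, with output $(B_k)_k$.
\begin{itemize}
\item[(i)] $B_k\notin L$ for every $k$.
\item[(ii)] If $\sqsubset$ is a well order and $R$ succeeds, then every pseudo-intersection of $(B_k)_k$ is in $I^\perp$.
\item[(iii)] If $\sqsubset$ is not a well order and $R$ fails, then $(B_k)_k$ is null.
\end{itemize}
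\end{lem}

\pf (i) For a finite $Q\su R$, put $A_Q=A\setminus\bigcup_{q\in Q}C_q$. Then $A_Q\notin L$: for $Q=\emptyset$ this is the assumption on $A$, and otherwise we apply \eqref{run} to the last element of $Q$.

For every $r$ there is a finite $Q\su R$ with $A_Q\setminus D_r\in L$. If $r\in R$ take $Q=\{r\}$, and if $r\notin R$ use \eqref{run}. Taking the union of these finite sets for $r_0,\dots,r_{k-1}$, we get a finite $Q\su R$ with $A_Q\setminus B_k\in L$. Hence $B_k\notin L$.

(ii) Let $b\in[T]$. As the run succeeds, there is a $\sqsubset$-least $l$ such that $(l,u)\in R$ for some initial segment $u$ of $b$. Fix such a $u$. By minimality, all initial segments of $b$ belong to $S_l$, and so $e(b)\su C_{(l,u)}$. Thus $e(b)$ is disjoint from $D_{(l,u)}$, and hence from some $B_k$. Since every member of $I$ has the form $e(b)$, we are done.

(iii) Let $l_0\sqsupset l_1\sqsupset\cdots$ and put $S=\bigcup_iS_{l_i}$. As the run fails, the root of $T$ belongs to $S$. Let $D$ be an infinite pseudo-intersection of $(B_k)_k$.

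Consider any $u\in S$, say $u\in S_{l_i}$. Since $l_{i+1}\sqsubset l_i$, we have $(l_{i+1},u)\notin R$. Therefore $C_{(l_{i+1},u)}$ contains some $B_k$, and so it contains an element $n$ of $D$ with $n\geq|u|$. By definition, there is $v\in S_{l_{i+1}}\su S$ extending $u$ with $n\in e(v)$. Notice that $n\notin e(u)$.

Starting from the root and repeating this step, we obtain $b\in[T]$ with $e(b)\cap D$ infinite. Hence $D\notin I^\perp$. \fin

\noindent{\bf Proof of Theorem \ref{main}:} Fix $\lhd$, $l_*$ and $(L_j)_{j\in\Omega}$ as in Lemma \ref{guides}. A {\em system along} a linear order $\sqsubset$ of $\N$ consists of sets $A_\nu\su\N$ and $R_{\nu,j}\su\N\times T$, for $\nu\in(\Omega\times\N)^{<\omega}$ and $j\in\Omega$, such that:
\begin{itemize}
\item[(1)] $A_\emptyset=\N$;
\item[(2)] if $A_\nu\notin L_j$, then $R_{\nu,j}$ is a run for $(L_j,A_\nu)$ along $\sqsubset$, and $(A_{\nu^\frown(j,k)})_k$ is its output;
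\item[(3)] if $A_\nu\in L_j$, then $R_{\nu,j}$ and all the sets $A_{\nu^\frown(j,k)}$ are empty.
\end{itemize}
A system {\em fails} if all the runs in (2) fail. We code systems by points of $\cantor$. Since the relation $A\in L_j$ is $\Delta^1_1$, being a system and being a failing system are $\Delta^1_1$ conditions on the code and $\sqsubset$. Along a well order there is exactly one system, by induction on $|\nu|$.

We claim that there is no failing system along an order which is not a well order. Suppose there is one. We construct $j_n=(l_n,s_n,t_n)\in\Omega$ and $\nu_n$ such that
\[
(s_n,t_n,A_{\nu_n})\text{ is safe},\qquad A_{\nu_n}\notin L_{j_n},\qquad l_{n+1}\lhd l_n.
\]
By Lemmas \ref{safe}(i) and \ref{guides}(a), we can start with $j_0=(l_*,\emptyset,\emptyset)$ and $\nu_0=\emptyset$. Given $j_n$ and $\nu_n$, put $B_k=A_{\nu_n{}^\frown(j_n,k)}$. By Lemma \ref{runs}, $(B_k)_k$ is a null sequence of subsets of $A_{\nu_n}$, none of which belongs to $L_{j_n}$. By Lemma \ref{safe}(iii) there is $k$ such that $(s_n,t_n{}^\frown k,B_k)$ is safe. In particular $s_n\in I_{t_n{}^\frown k}$. So Lemma \ref{guides}(b) gives $l_{n+1}\lhd l_n$ and $m\in B_k$ such that $B_k\notin L_{j_{n+1}}$, where
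\[
j_{n+1}=(l_{n+1},\;s_n\cup\{m\},\;t_n{}^\frown k).
\]
Put $\nu_{n+1}=\nu_n{}^\frown(j_n,k)$. The new triple is safe by Lemma \ref{safe}(ii). This completes the construction, which contradicts the fact that $\lhd$ is a well order. The claim is proved.

The set of linear orders along which there is a failing system is therefore a $\Sigma^1_1$ set of well orders. By Theorem \ref{bound}, it omits some recursive well order $\sqsubset$. The unique system along $\sqsubset$ is $\Delta^1_1$, and one of its runs succeeds. Let $(B_k)_k$ be the output of that run. The set
\[
B=\{\min B_k:\;k\in\N\}
\]
is $\Delta^1_1$, and it is infinite because $\min B_k\geq k$. It is a pseudo-intersection of $(B_k)_k$, so $B\in I^\perp$ by Lemma \ref{runs}(ii). \fin

\section{Borel selectors and Borel Fr\'{e}chet ideals}

In this section we pass to the classical form of the selection theorem and derive its consequences for the structure of Fr\'{e}chet ideals. For $\mathcal I\su X\times\cantor$ we write $I_z=\{A:(z,A)\in\mathcal I\}$.

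\subsection{Selection with parameters}

\begin{thr}\label{param}
Let $X$ be a Polish space and let $\mathcal I,Z\su X\times\cantor$ be analytic. Suppose that, for every $(z,A)\in Z$, the section $I_z$ is a Fr\'{e}chet ideal and $A\notin I_z$. Then there is a Borel map $F:X\times\cantor\to\cantor$ such that, for every $(z,A)\in Z$, $F(z,A)$ is an infinite subset of $A$ belonging to $I_z^\perp$.
\end{thr}

\pf Using a Borel embedding, we may assume that $X=\cantor$. Choose $p$ such that $\mathcal I$ is $\Sigma^1_1(p)$. The relation
\begin{equation}\label{relation}
R(z,A,B)\;\Leftrightarrow\; B\text{ is an infinite subset of $A$ and } B\in I_z^\perp
\end{equation}
is $\Pi^1_1(p)$. By Theorem \ref{main}, for each $(z,A)\in Z$ there is $B\in\Delta^1_1(p,z,A)$ with $R(z,A,B)$. Now apply Theorem \ref{select}. \fin

Part (ii) of Theorem I is the case of a single Borel ideal $I$, with $Z=\cantor\setminus I$. For sequences of functions we get the following.

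\begin{coro}\label{functions}
Let $X$ and $Y$ be Polish spaces and let $f,f_n:X\times Y\to\mathbb R$ be Borel. Suppose that for each $z\in X$, in the topology of pointwise convergence, $f(z,\cdot)$ is a cluster point of $(f_n(z,\cdot))_n$, and every subsequence clustering at $f(z,\cdot)$ has a further subsequence converging to $f(z,\cdot)$. Then there is a Borel map $F$ from $X$ to the infinite subsets of $\N$ such that $(f_n(z,\cdot))_{n\in F(z)}$ converges pointwise to $f(z,\cdot)$ for every $z$.
\end{coro}

\pf Let $I_z$ be the ideal \eqref{cluster} of $(f_n(z,\cdot))_n$ and $f(z,\cdot)$. It is proper and Fr\'{e}chet by hypothesis. We have $A\in I_z$ iff there are $y_1,\dots,y_r\in Y$ and $\varepsilon>0$ such that $\max_i|f_n(z,y_i)-f(z,y_i)|\geq\varepsilon$ for all but finitely many $n\in A$. This relation is analytic, so Theorem \ref{param} applies with $Z=X\times\{\N\}$. \fin

The hypothesis about subsequences holds when each sequence lies in a Rosenthal compactum \cite{BFT}, and in that case the corollary is due to Debs \cite{De87,De09}. The next result says that every Borel selective ideal is uniformly selective in the sense of \cite{GrU}.

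\begin{coro}
If $I$ is a Borel selective ideal, there is a Borel map which assigns to each decreasing sequence of sets outside $I$ a diagonalization outside $I$.
\end{coro}

\pf Such sequences $z=(A_n)_n$ form a Borel set. Put $I_z=\{a:(\exists n)\;a\cap A_n\in I\}$. This is a proper ideal, and $I_z^\perp$ consists of the pseudo-intersections of $(A_n)_n$ which lie in $I^\perp$. If $a\notin I_z$, selectivity gives a pseudo-intersection $b\su a$ of $(A_n)_n$ with $b\notin I$. As $I$ is Fr\'{e}chet, $b$ has an infinite subset in $I^\perp$. Thus $I_z$ is Fr\'{e}chet. Choose an infinite $D\in I_z^\perp$ by Theorem \ref{param} and thin it out as in \eqref{thin}. The result is an infinite member of $I^\perp$, so it is not in $I$. \fin

\subsection{A representation of Borel Fr\'{e}chet ideals}

For tall ideals, the following lemma is essentially a theorem of Greb\'{\i}k and Vidny\'{a}nszky \cite{GV}. We adapt an argument for that case: a set is thinned out until it dominates its witness.

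\begin{lem}\label{compact}
For every analytic hereditary family $\cA\supseteq\FIN$ there is a compact hereditary family $\cK\su\cA$ with $\cK^\perp=\cA^\perp$.
\end{lem}

\pf Let $T$ be a tree on $2\times\N$ which projects to $\cA$. Call a finite set $\{n_0<\dots<n_{r-1}\}$ {\em good} if there is $(\sigma,w)\in[T]$ with $\sigma(n_i)=1$ and $w(i)\leq n_i$ for all $i<r$. Subsets of good sets are good. Let $\cK$ be the family of sets all of whose finite subsets are good. It is compact and hereditary.

Suppose $K=\{n_0<n_1<\cdots\}\in\cK$, and let $(\sigma_r,w_r)$ witness that $\{n_0,\dots,n_{r-1}\}$ is good. Since $w_r(i)\leq n_i$ for $r>i$, a subsequence of these witnesses converges to some $(\sigma,w)\in[T]$. Then $\sigma(n_i)=1$ for all $i$, so $K\in\cA$. Hence $\cK\su\cA$.

Suppose $A\notin\cA^\perp$. Then $A$ has an infinite subset $a\in\cA$, which is the projection of some $(\sigma,w)\in[T]$. Choose $n_0<n_1<\cdots$ in $a$ with $n_i\geq w(i)$. The set $\{n_i:i\in\N\}$ belongs to $\cK$, so $A\notin\cK^\perp$. \fin

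\noindent{\bf Proof of Theorem II:} Assume (i) and let $F$ witness that $I$ is uniformly Fr\'{e}chet. Let $\cA$ consist of the finite sets and the subsets of the sets $F(A)$ with $A\notin I$. Since $I$ is Borel, $\cA$ is analytic. We have $\cA\su I^\perp$, and every $A\notin I$ contains an infinite member of $\cA$. Thus $I=\cA^\perp$, and Lemma \ref{compact} gives (ii).

The ideal generated by a compact family is $F_\sigma$ and has the same orthogonal, so (ii) implies (iii). If (iii) holds, then $I$ is Fr\'{e}chet and co-analytic. Being analytic, it is Borel by Souslin's theorem. \fin

The ideal $J$ in (iii) is contained in $I^\perp$, and every infinite member of $I^\perp$ has an infinite subset in $J$. In this sense $J$ codes the convergence relation.

Analytic Fr\'{e}chet ideals can be approximated from above by Borel ones.

\begin{thr}
Let $I$ be an analytic Fr\'{e}chet ideal and $\cP\su\cantor$ an analytic set disjoint from $I$. There is a Borel Fr\'{e}chet ideal which contains $I$ and is disjoint from $\cP$. In particular, $I$ is an intersection of at most $\aleph_1$ Borel Fr\'{e}chet ideals.
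\end{thr}

\pf By Lusin's separation theorem there is a Borel set $\cP_0\supseteq\cP$ disjoint from $I$. Suppose $\cP_n$ is Borel and disjoint from $I$. Theorem \ref{param} gives a Borel map choosing, for each $A\in\cP_n$, an infinite subset of $A$ in $I^\perp$. The image $\cA_n$ of $\cP_n$ under this map is an analytic subset of $I^\perp$. The complement of $\cA_n^\perp$ is analytic, contains $\cP_n$ and is disjoint from $I$. Enlarge it to a Borel set $\cP_{n+1}$ disjoint from $I$. Then
\[
\Big(\bigcup_n\cA_n\Big)^\perp=\cantor\setminus\bigcup_n\cP_n
\]
is the required ideal. The last assertion follows because the complement of $I$ is a union of at most $\aleph_1$ Borel sets. \fin

\subsection{Complexity of the Fr\'{e}chet property}

\begin{thr}
Let $\mathcal I\su\cantor\times\cantor$. The set $\{z: I_z\text{ is a Fr\'{e}chet ideal}\}$ is $\Pi^1_1(p)$ if $\mathcal I$ is $\Delta^1_1(p)$, and it is $\Pi^1_2(p)$ if $\mathcal I$ is $\Sigma^1_1(p)$. An analytic Fr\'{e}chet ideal remains Fr\'{e}chet when it is reinterpreted in any forcing extension.
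\end{thr}

\pf Let $R$ be as in \eqref{relation}. By Theorem \ref{main}, $I_z$ is a Fr\'{e}chet ideal iff it is an ideal and
\[
(\forall A)\;\big[\,A\in I_z\;\text{ or }\;(\exists B\in\Delta^1_1(p,z,A))\;R(z,A,B)\,\big].
\]
The second alternative is $\Pi^1_1(p)$ by Theorem \ref{select}. Counting quantifiers gives both estimates. The last assertion follows from Shoenfield's absoluteness theorem. \fin

\section{Sequential analytic spaces}

A space is {\em sequential} if every set which contains the limits of its convergent sequences is closed. An infinite set {\em converges} to $x$ if each neighborhood of $x$ contains all but finitely many of its points. In a sequential space the ideal \eqref{cluster} need not be Fr\'{e}chet, so we work instead with
\[
N_x=\{A\su X:\text{ no infinite subset of $A$ converges to $x$}\}.
\]
This ideal is Fr\'{e}chet, being the orthogonal of the family of sets converging to $x$. Its definition is $\Pi^1_2$ when the topology is analytic, but sequentiality lowers the complexity.

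\begin{lem}\label{seqlemma}
Let $X$ be a countable Hausdorff sequential space and $x\in X$. If the topology of $X$ is Borel (respectively, analytic), then so is $N_x$.
\end{lem}

\pf We may assume that the underlying set is $\N$. As $X$ is countable and Hausdorff, there is a decreasing sequence $(U_n)_n$ of neighborhoods of $x$ such that every $y\neq x$ has a neighborhood disjoint from some $U_n$. For $A\su\N$ and $g\in\N^\omega$ put
\[
D(A,g)=\bigcup_n\{m\in A\cap U_n:\;m\neq x\text{ and }m\leq g(n)\}.
\]
This is a Borel function of $(A,g)$. The set $D(A,g)$ is a pseudo-intersection of $(U_n)_n$, so it has no accumulation point other than possibly $x$.

Suppose $A\in N_x$. Then no infinite subset of $D(A,g)$ converges to any point. As $X$ is Hausdorff and sequential, $D(A,g)$ is closed for every $g$.

Suppose $A\notin N_x$, and let $B\su A\setminus\{x\}$ be an infinite set converging to $x$. Choose $h(n)\in B\cap U_n$ with $h(n)\geq n$. For comeager many $g$ we have $g(n)\geq h(n)$ for infinitely many $n$. For those $g$ the set $D(A,g)\cap B$ is infinite, so $D(A,g)$ is not closed.

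Thus $A\in N_x$ iff $D(A,g)$ is closed for comeager many $g$. The classes of Borel and of analytic sets are closed under this quantifier \cite[16.1 and 29.22]{Ke}. \fin

\noindent{\bf Proof of Theorem III:} By Lemma \ref{seqlemma}, each of the countably many ideals $N_x$ is Borel and Fr\'{e}chet. An infinite set $B\in N_x^\perp$ converges to $x$, because the complement of any neighborhood of $x$ belongs to $N_x$. Now apply Theorem I(ii) to each $N_x$. \fin

When the topology is only analytic, Lemma \ref{seqlemma} and Theorem \ref{param} give a Borel choice on every analytic set of pairs $(x,A)$ with $A\notin N_x$. In the Borel case, applying Theorem II to the ideals $N_x$ gives the following.

\begin{coro}
Let $X$ be a countable Hausdorff sequential space with Borel topology. For each $x\in X$ there is a compact family $\cK_x\su2^X$ such that every infinite member of $\cK_x$ converges to $x$, and every infinite set converging to $x$ has an infinite subset in $\cK_x$. In particular, $A\su X$ is closed iff $A\in\cK_x^\perp$ for all $x\notin A$.
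\end{coro}

\section{Examples}\label{examples}

We first check that the hypotheses of Theorem I are needed.

Let $I_{wf}$ and $I_d$ be the ideals on $\seq$ generated by the well founded trees and by the finitely branching trees. Each is the orthogonal of the other, $I_d$ is Borel and $I_{wf}$ is complete co-analytic \cite{DK,GU}. If $F$ witnessed that $I_{wf}$ is uniformly Fr\'{e}chet, then $A\notin I_{wf}$ would be equivalent to the Borel condition ``$F(A)$ is an infinite subset of $A$ in $I_d$''. So a co-analytic Fr\'{e}chet ideal need not be uniformly Fr\'{e}chet.

Next, suppose that the orthogonal of every non tall $F_\sigma$ ideal had an infinite member hyperarithmetic in any given code for the ideal. By Theorem \ref{select}, the set of codes of tall $F_\sigma$ ideals would be analytic. But Greb\'{\i}k and Hru\v{s}\'{a}k \cite{GH} showed that it is $\Pi^1_2$-complete. So the Fr\'{e}chet property in Theorem \ref{main} cannot be replaced by the existence of the required subset.

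We finish with the ideal of Theorem IV. It is defined on $E=2^{<\omega}\times\N$. For $t\in2^{<\omega}$ and $x\in\cantor$ put
\[
V_t=\{t\}\times\N,\qquad E_t=\bigcup_{t\preceq t'}V_{t'},\qquad G_x=\{(x\up k,n):\;k\in\N,\;n\in x\}.
\]
In the definition of $G_x$, the point $x$ is used both as a branch of $2^{<\omega}$ and as a subset of $\N$. Let $I$ be the ideal generated by all the sets $V_t$ and $G_x$. It is proper, since the first coordinates of a member of $I$ lie on finitely many branches. It is $F_\sigma$, since $x\mapsto G_x$ is continuous.

\begin{lem}\label{exselective}
$I$ is selective.
\end{lem}

\pf Let $(A_n)_n$ be a decreasing sequence of sets outside $I$. Since $E_t=V_t\cup E_{t^\frown0}\cup E_{t^\frown1}$, we can construct $x\in\cantor$ by recursion so that $A_n\cap E_{x\up k}\notin I$ for all $n$ and $k$. Choose $d_k\in(A_k\cap E_{x\up k})\setminus G_x$ and put $D=\{d_k:k\in\N\}$. This is an infinite pseudo-intersection of $(A_n)_n$ which is disjoint from $G_x$. Each $V_t$, and each $G_{x'}$ with $x'\neq x$, is disjoint from $E_{x\up k}$ for large $k$. Hence $D\in I^\perp$. After identifying $E$ with $\N$, \eqref{thin} gives a diagonalization outside $I$. \fin

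\noindent{\bf Proof of Theorem IV:} By Lemma \ref{exselective}, $I$ is an $F_\sigma$ selective ideal. Suppose that $K$ is a compact Hausdorff space and that $y$ and $(y_i)_{i\in E}$ are points of $K$ such that $A\in I$ iff $y$ is not a cluster point of $(y_i)_{i\in A}$. For $t\in2^{<\omega}$ and $M\su\N$, let $K(t,M)$ be the closure of $\{y_{(t,n)}:n\in M\}$.

We claim that for every $x\su\N$ there is $t$ such that $K(t,x)\cap K(t,\N\setminus x)=\emptyset$. Since $G_x\in I$, there is a continuous $\varphi:K\to[0,1]$ with $\varphi(y)=0$ and $\varphi(y_i)=1$ for all but finitely many $i\in G_x$. The set $H=\{i:\varphi(y_i)>1/2\}$ belongs to $I$. So $H\setminus G_x$ is covered by finitely many sets of the form $V_{t'}$ or $G_{x'}$ with $x'\neq x$. Let $t=x\up k$, with $k$ so large that $V_t$ misses these sets and the finitely many exceptional points of $G_x$. Then $\varphi(y_{(t,n)})=1$ for $n\in x$, and $\varphi(y_{(t,n)})\leq1/2$ for $n\notin x$. This proves the claim.

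Partition $\N$ into infinite sets $M_t$, $t\in2^{<\omega}$. Suppose that for each $t$ there is $x_t\su M_t$ such that $K(t,x_t)$ meets $K(t,M_t\setminus x_t)$. Then $x=\bigcup_tx_t$ contradicts the claim. Therefore there is $t$ such that $K(t,M)\cap K(t,M_t\setminus M)=\emptyset$ for every $M\su M_t$. For this $t$, the continuous extension $\beta M_t\to K$ of the map $n\mapsto y_{(t,n)}$ is injective. Hence $K$ contains a copy of $\beta\N$. \fin

A set of Borel functions on a Polish space has cardinality at most $2^{\aleph_0}$, so it contains no copy of $\beta\N$. Thus $I$ is not represented in any pointwise compact set of Borel functions, and in particular not in any Rosenthal compactum.

\end{document}
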